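\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\gpr}{gpr}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\gdim}{\operatorname{\underline{dim}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SH}{\mathcal{SH}}

\begin{document}
\title{Stalks and Hall algebras of cyclic quiver varieties}
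\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cyclic quiver varieties, Hall algebras, Gorenstein projective modules}

\begin{abstract}
Scherotzke and Sibilla proved that the Gorenstein projective loci of cyclic
quiver varieties yield, after localization, the same algebra as Qin's
realization of the quantum group. We give a short proof. It rests on a single
multiplication rule for the linear forms that take the stalk of a sheaf at a
point. The rule identifies the entire localized Grothendieck rings, and two
short exact sequences then match the generators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a simply laced Dynkin quiver $Q$. One half of the corresponding quantum
group can be built from representations of $Q$, either by counting extensions,
as Ringel did \cite{Ringel}, or with perverse sheaves, as Lusztig did
\cite{Lusztig}. Both methods have been extended to the whole quantum group.
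Bridgeland \cite{Bridgeland} used the Hall algebra of $2$-periodic complexes of
projectives, and Qin \cite{Qin} used sheaves on cyclic quiver varieties.

Scherotzke and Sibilla \cite{SS} connected the two extensions. The points of
Qin's varieties are modules over a singular Nakajima category $\cS$, and
Bridgeland's complexes correspond to the Gorenstein projective ones. In this
way Bridgeland's generators define an algebra $\SH_{\gpr\cS}$. The main theorem
of \cite{SS} (Theorems 1.2 and 5.10 there) identifies it with Qin's algebra
$\SH_{\mod\cS}$. We reprove that theorem in the following form.

\begin{theorem}[Proposition \ref{hall} and Theorem \ref{iso}]
The dual graded Grothendieck group $K^{gr*}(\gpr\cS)$ is an algebra under the
Hall product. The transpose of the pullback embeds it in $K^{gr*}(\mod\cS)$,
and becomes an isomorphism when the classes of minimal strata are inverted.
This isomorphism restricts to
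\[ \SH_{\gpr\cS}\cong\SH_{\mod\cS} \]
and matches the Chevalley generators of the two algebras.
\end{theorem}

Here is the idea. For an $\cS$-module $M$, let $\chi_M$ be the linear form that
sends a complex of sheaves to the Poincar\'e polynomial of its stalk at $M$.
If $0\to P\to E\to M\to 0$ is exact and $P$ is projective, then the three
elements
\[ \chi_P\chi_M,\qquad \chi_E,\qquad \chi_M\chi_P \]
agree up to powers of the quantum parameter (Proposition \ref{rule}). The
reason is that each product is computed by cohomology of a vector space of
extensions, along which our sheaves are constant. Every $M$ occurs in such a
sequence with $E$ Gorenstein projective, so the localized rings coincide. The
generators come from rigid modules, and for those $\chi_M$ is the dual of an IC
complex, up to a unit.

The proof in \cite{SS} multiplies duals of IC complexes directly, and so has to
determine which strata contribute to each product. For this it uses the
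stratification functor and transversality of strata, the model by periodic
complexes, an injectivity property of the quantum Cartan matrix, and Qin's
computation of the Cartan part. These steps disappear here. The Ore conditions
and the injectivity of localization, left implicit in \cite{SS}, follow from
the same rule. Apart from basic facts about the categories and varieties, we
quote two results, both of which also underlie the statement in \cite{SS}: the
description of $\gpr\cS$ (Theorem \ref{frobenius}) and the existence of the
ring in which Qin works (Theorem \ref{ring}).

Several ingredients have earlier sources. The forms $\chi_M$ play the role of
Nakajima's standard modules \cite{Nak04}. The localization argument is modelled
on the comparison of semi-derived Hall algebras over finite fields by Gorsky
\cite{Gorsky}, Lu--Peng \cite{LuPeng} and Lu \cite[Appendix A]{LW1}.
Fang, Lan and Xiao \cite{FLX} realize Bridgeland's algebra by duals of IC
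complexes on varieties of projective complexes. They use the sheaf--function
correspondence, and they treat Ore conditions and maximal orbits in that
setting. Lu and Pan \cite{LuPan} construct dual canonical bases from Hall bases
and, in a sequel, compare them with Qin's basis. Our argument needs neither
finite fields nor a presentation of the quantum group. Two short arguments
are close to ones in \cite{SS}; we say so where they occur and give them in
full.

\section{Nakajima categories and their quiver varieties}

\subsection{Notation}
We work over $\C$. A module over a linear category is a finite-dimensional
right module, and $x^\wedge$ is the module represented by an object $x$. Let
$S_i$, $i\in Q_0$, be the simple $\C Q$-modules and put
$a_{ij}=\dim\Ext^1(S_i,S_j)$. Order $Q_0$ so that $a_{ij}\neq0$ implies $j<i$.
Let $\cp=\cd_Q/\Sigma^2$ be the orbit category of the bounded derived category
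by the square of the shift, and let $C=\{S_i,\Sigma S_i: i\in Q_0\}$. Since
$\C Q$ is hereditary,
\begin{equation}\label{homs}
\dim\cp(S_i,S_j)=\delta_{ij},\qquad \dim\cp(S_i,\Sigma S_j)=a_{ij}.
\end{equation}

\subsection{Gorenstein projective modules}
For each $c\in C$, adjoin to the Auslander--Reiten quiver of $\cp$ a
\emph{frozen} vertex $\sigma c$ and arrows $c\to\sigma c\to\tau^{-1}c$. The
regular Nakajima category $\cR$ is the path category of this quiver modulo the
mesh relations at the non-frozen vertices. The frozen vertices span a full
subcategory $\cS$, the singular Nakajima category. Both categories are
$\Hom$-finite. (This is a standing assumption in \cite{SS}; that it holds here
can be read off from \cite[Theorem A]{LW3}, in diagonal type.)

Let $\res:\mod\cR\to\mod\cS$ be restriction and put $G_x=\res x^\wedge$. The
indecomposable projective $\cS$-modules are the $P_c=G_{\sigma c}$. We write
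$T_c$ for the simple top of $P_c$. The only arrow ending at $\sigma c$ comes
from $c$, and no mesh relation ends at $\sigma c$. Hence $G_c$ is the unique
maximal submodule of $P_c$:
\begin{equation}\label{radical}
0\to G_c\to P_c\to T_c\to0 .
\end{equation}

The Gorenstein projective modules form a subcategory $\gpr\cS\subset\mod\cS$
closed under extensions and direct summands. It is a Frobenius category whose
projective-injective objects are the projective modules. In particular
$\Ext^1(G,P)=0$ for $G\in\gpr\cS$ and $P$ projective. The following is due to
Keller and Scherotzke \cite[\S5]{KS} in the graded case; for orbit categories
see \cite{Sch,Najera}.

\begin{theorem}\label{frobenius}
The functor $x\mapsto G_x$ is an equivalence from $\cR$ to the category of
indecomposable objects of $\gpr\cS$. It induces a triangle equivalence between
$\cp$ and the stable category of $\gpr\cS$.
\end{theorem}

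Thus, for non-frozen $x$ and $y$, the module $G_x$ is indecomposable and not
projective, $\Ext^1(G_x,G_y)\cong\cp(x,\Sigma y)$, and the projective cover of
$G_x$ has kernel $G_{\Sigma^{-1}x}=G_{\Sigma x}$.

Let $\rep(w,\cS)$ be the variety of modules of dimension vector $w$, and
$\gpr_w\cS$ its Gorenstein projective locus. The next lemma is the
approximation argument of Auslander and Buchweitz \cite{AB}.

\begin{lemma}\label{approx}
Every $\cS$-module $M$ fits into an exact sequence $0\to P\to G\to M\to0$ with
$P$ projective and $G\in\gpr\cS$. Moreover, $\gpr_w\cS$ is open in
$\rep(w,\cS)$.
\end{lemma}

\begin{proof}
By \eqref{radical} and the horseshoe lemma, $M=P_0/X$ with $P_0$ projective and
$X\in\gpr\cS$. Embed $X$ in a projective $P$ with $P/X\in\gpr\cS$. The pushout
$G$ of $P\leftarrow X\to P_0$ is an extension of $M$ by $P$. It is also an
extension of $P/X$ by $P_0$, so it lies in $\gpr\cS$.

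If $\Ext^1(M,\bigoplus_cP_c)=0$, the sequence splits and $M\in\gpr\cS$. So this
vanishing characterizes $\gpr\cS$, and it is an open condition by
semicontinuity.
\end{proof}

\subsection{Cyclic quiver varieties}\label{varieties}
We recall the description of these varieties from \cite{KS,Sch}. An $\cR$-module
is \emph{stable} if it has no non-zero submodule supported on non-frozen
vertices. Let $\cm(v,w)$ be the variety of stable modules with dimension vector
$v$ on the non-frozen and $w$ on the frozen vertices, modulo base change at the
non-frozen vertices. Restriction gives a proper map
\[ \pi:\cm(v,w)\to\cm_0(w):=\rep(w,\cS). \]

The right adjoint of $\res$ is given by $K_RM(x)=\Hom(G_x,M)$. Call a submodule
of $K_RM$ \emph{full} if it agrees with $K_RM$ at the frozen vertices. The
smallest full submodule is the intermediate extension $K_{LR}M$. By Theorem
\ref{frobenius}, $K_{LR}M(x)$ consists of the maps $G_x\to M$ that factor
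through a projective. Write $\gdim K_{LR}M=(v(M),w)$; this vector is additive
on direct sums. The \emph{strata} of $\cm_0(w)$ are the non-empty sets
\[ \cm_0^{reg}(v,w)=\{M: v(M)=v\}. \]
They are smooth, locally closed and finite in number.

The module $K_RM$ is stable, and for stable $N$ the unit $N\to K_R\res N$ is
injective. By adjunction we get the description of the fibres used in
\cite{KS}:
\begin{equation}\label{fibre}
\pi^{-1}(M)=\{\text{full submodules of $K_RM$ of dimension vector $(v,w)$}\}.
\end{equation}
In particular, this fibre is empty unless $v\geq v(M)$.

\section{Hall algebras and stalks}

\subsection{The graded Grothendieck rings}\label{rings}
Let $\cl(v,w)$ be the IC complex of the stratum $\cm_0^{reg}(v,w)$, with
constant coefficients. These complexes form the basis of a free
$\Z[t^{\pm1}]$-module $K^{gr}(\mod\cS)$, on which $t$ acts as the shift. Let
$F_{w',w''}\subset\cm_0(w'+w'')$ consist of the module structures that preserve
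a fixed graded subspace of dimension $w'$. In the diagram
\[
\cm_0(w')\times\cm_0(w'')\xleftarrow{\ p\ }F_{w',w''}
\xrightarrow{\ q\ }\cm_0(w'+w''),
\]
$p$ records the submodule and the quotient, and $q$ is the inclusion. Put
$\Delta=p_!q^*$ and $\pi(v,w)=\pi_!\C_{\cm(v,w)}$. Qin's construction starts
from the following results of Nakajima \cite{Nak01,Nak04} and
Varagnolo--Vasserot \cite{VV}; see \cite[\S2.2]{Qin}.

\begin{theorem}\label{ring}
The complex $\cl(v,w)$ is a direct summand of a shift of $\pi(v,w)$. The functor
$\Delta$ takes it to a direct sum of shifts of complexes
$\cl(v',w')\boxtimes\cl(v'',w'')$, and makes $K^{gr}(\mod\cS)$ a coassociative
coalgebra.
\end{theorem}

The graded dual $K^{gr*}(\mod\cS)$ is therefore an algebra, with dual basis
$L(v,w)$. We write $L(M)$ for the basis element of the stratum containing $M$.
Let $\iota:\gpr_w\cS\to\cm_0(w)$ be the inclusion, let $K^{gr}(\gpr\cS)$ be the
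span of the complexes $\iota^*\cl(v,w)$, and let $K^{gr*}(\gpr\cS)$ be its
graded dual. The base change argument below is the one of
\cite[Lemma 4.9]{SS}.

\begin{proposition}\label{hall}
The convolution diagram restricts to Gorenstein projective modules and makes
$K^{gr*}(\gpr\cS)$ an algebra. The transpose
\[ \phi:K^{gr*}(\gpr\cS)\to K^{gr*}(\mod\cS) \]
of $\iota^*$ is an injective algebra homomorphism, whose image is spanned by
the $L(G)$ with $G\in\gpr\cS$.
\end{proposition}

\begin{proof}
As $\iota$ is open, $\iota^*\cl(v,w)$ is the IC complex of
$\cm_0^{reg}(v,w)\cap\gpr_w\cS$, and it vanishes exactly when this set is empty.
The non-zero ones thus form a basis of $K^{gr}(\gpr\cS)$. Since $\gpr\cS$ is
closed under extensions, $q$ maps $p^{-1}(\gpr_{w'}\cS\times\gpr_{w''}\cS)$ into
$\gpr_{w'+w''}\cS$. This gives the restricted diagram, and base change gives
$\Delta\iota^*=(\iota\times\iota)^*\Delta$. So $K^{gr}(\gpr\cS)$ is a quotient
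coalgebra of $K^{gr}(\mod\cS)$, and we dualize.
\end{proof}

To obtain the quantum group, one extends scalars to $\mathbb{Q}(t^{1/2})$ and
multiplies the product in degrees $(w',w'')$ by $t^{\lambda(w',w'')/2}$ for a
certain integral bilinear form $\lambda$. We allow any $\lambda$, and denote by
\[ B\subset A \]
the algebras obtained in this way from $K^{gr*}(\gpr\cS)$ and
$K^{gr*}(\mod\cS)$, the inclusion being $\phi$. We write $f\doteq g$ if
$f=t^{n/2}g$ for some $n\in\Z$. No other scalars will be inverted, so all that
follows also holds over $\Z[t^{\pm1/2}]$, and over $\Z[t^{\pm1}]$ if
$\lambda=0$.

\subsection{Stalks}
For $M\in\cm_0(w)$ define an element $\chi_M\in A$ of degree $w$ by
\[ \chi_M(\cf)=\sum_n \dim\mathcal{H}^{-n}(\cf)_M\; t^n . \]
The complexes $\cl(v,w)$ are equivariant for base change, so their cohomology
sheaves are locally constant along each orbit. In particular $\chi_M$ depends
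only on the isomorphism class of $M$.

\begin{lemma}\label{basis}
\begin{enumerate}
\item If one module $M$ is chosen in each stratum, the $\chi_M$ form a basis of
$A$.
\item The $\chi_G$ with $G\in\gpr\cS$ span $B$.
\item If $M$ is rigid, that is $\Ext^1(M,M)=0$, then $\chi_M\doteq L(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $L(v,w)$ in $\chi_M$ is $\chi_M(\cl(v,w))$. It is a power of
$t$ if $v=v(M)$. By Theorem \ref{ring} and \eqref{fibre}, it is zero unless
$v\geq v(M)$. This triangularity proves the first claim. For $G\in\gpr\cS$ the
form $\chi_G$ factors through $\iota^*$, so it lies in $B$, and the same
triangularity proves the second claim. Finally, a rigid module has an open
orbit by Voigt's lemma \cite{Gabriel}, so it lies in the closure of no stratum
but its own.
\end{proof}

\begin{proposition}\label{rule}
Let $0\to P\to E\to M\to0$ be an exact sequence of $\cS$-modules with $P$
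projective. Then
\[ \chi_E\doteq\chi_P\chi_M\doteq\chi_{P\oplus M}\doteq\chi_M\chi_P . \]
\end{proposition}

\begin{proof}
For modules $X$ and $Y$, the fibre $Z=p^{-1}(X,Y)$ consists of the block
triangular module structures $E_z$ with diagonal blocks $X$ and $Y$. The
relations of $\cS$ are linear in the remaining block $z$, so $Z$ is a vector
space. Every extension of $Y$ by $X$ is isomorphic to some $E_z$.

By base change, the stalk of $\Delta\cf$ at $(X,Y)$ is $R\Gamma_c(Z,\cf)$. If
the cohomology sheaves of $\cf$ are locally constant on $Z$, they are constant,
and $H_c^{n+2\dim Z}(Z,\cf)\cong\mathcal{H}^n(\cf)_{E_z}$ for every $z$. If this
holds for all $\cf=\cl(v,w)$, we get
\[ \chi_X\chi_Y\doteq\chi_{E_z}\quad\text{for every }z\in Z. \]
So it suffices to check local constancy for $(X,Y)=(M,P)$ and $(X,Y)=(P,M)$.

In the first case all extensions split, and $Z$ lies in a single orbit.

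In the second case, $\Ext^1(G_x,P)=0$ gives an exact sequence
\[ 0\to K_RP\to K_RE_z\to K_RM\to0 . \]
Every full submodule of $K_RE_z$ contains $K_{LR}P$, which equals $K_RP$ because
$P$ is projective. Hence the full submodules of $K_RE_z$ are exactly the
preimages of the full submodules of $K_RM$.

This correspondence is algebraic in $z$. Indeed, the spaces $\Hom(G_x,E_z)$ are
kernels of matrices depending polynomially on $z$, and they have constant
dimension. So the $K_RE_z$ form a vector bundle of $\cR$-modules on $Z$, which
maps onto the trivial bundle with fibre $K_RM$. Let $\Gamma$ be the projective
variety of full submodules of $K_RM$ of dimension vector $(v,w)-\gdim K_RP$. By
\eqref{fibre}, taking preimages is a bijective morphism
\[ Z\times\Gamma\to\pi^{-1}(Z)\subset\cm(v,w) \]
over $Z$. It is proper because $\Gamma$ is projective, so it is a homeomorphism.
By base change, the cohomology sheaves of $\pi(v,w)$ are constant on $Z$. The
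same then holds for its direct summands, and thus for $\cl(v,w)$.
\end{proof}

\section{Two realizations of the quantum group}

\subsection{The generators}
For $c\in C$, let $w_c$ be the dimension vector of $T_c\oplus T_{\Sigma c}$, let
$v_c(x)=\dim\cp(x,c)$, and put $H_c=L(v_c,w_c)$. Qin's algebra is the subalgebra
\[
\SH_{\mod\cS}=\langle\, L(T_c),\ H_c^{\pm1}: c\in C\,\rangle
\ \subset\ A[H_c^{-1}:c\in C].
\]
Its Cartan generators $H_i$ and $H_i'$ are $H_{S_i}$ and $H_{\Sigma S_i}$.

For $c=\Sigma^\epsilon S_i$ with $\epsilon\in\{0,1\}$, put
\[
P'_c=\bigoplus_j (P_{\Sigma^\epsilon S_j})^{\oplus a_{ij}},\qquad
\xi_c=\Big(\prod_j L(P_{\Sigma^\epsilon S_j})^{-a_{ij}}\Big)L(G_c).
\]
The algebra of Scherotzke and Sibilla is the subalgebra
\[
\SH_{\gpr\cS}=\langle\, \xi_c,\ L(P_c)^{\pm1}: c\in C\,\rangle
\ \subset\ B[L(P_c)^{-1}:c\in C].
\]
Up to normalizing scalars, the Chevalley generators $E_i,F_i$ are the two
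elements $L(T_c)$, respectively $\xi_c$, with $c\in\{S_i,\Sigma S_i\}$.

\subsection{Proof of the main theorem}
We shall apply Proposition \ref{rule} to two exact sequences. The first is a
form of \cite[Lemma 5.8]{SS}, and is likewise obtained by comparing a projective
cover with \eqref{radical}. The second follows from it.

\begin{lemma}\label{sequences}
For each $c\in C$ there are exact sequences of rigid modules
\[
0\to P'_c\to G_c\to T_{\Sigma c}\to0,\qquad 0\to P'_c\to P_c\to M_c\to0,
\]
where $M_c$ lies in the stratum $\cm_0^{reg}(v_c,w_c)$.
\end{lemma}

\begin{proof}
Let $x$ be non-frozen and $b\in C$. Every map $G_x\to P_b$ lands in $G_b$, since
a surjection would split. So \eqref{radical} gives
\begin{equation}\label{top}
\Hom(G_x,T_b)\cong\Ext^1(G_x,G_b)\cong\cp(x,\Sigma b).
\end{equation}
By \eqref{top} and \eqref{homs}, the projective cover of $G_c$ is
$I=P_{\Sigma c}\oplus P'_c$. Its kernel is $G_{\Sigma c}$. As
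$\Ext^1(G_c,P_{\Sigma c})=0$, the inclusion $G_{\Sigma c}\subset P_{\Sigma c}$
extends to a map $u:I\to P_{\Sigma c}$. This map is onto, for otherwise it would
retract $I$ onto the non-projective module $G_{\Sigma c}$. Hence
$\ker u\cong P'_c$. Since $\ker u\cap G_{\Sigma c}=0$, the module $\ker u$
embeds in $I/G_{\Sigma c}=G_c$, with cokernel
$P_{\Sigma c}/G_{\Sigma c}=T_{\Sigma c}$. This is the first sequence.

Now $P'_c\subset G_c\subset P_c$. Put $M_c=P_c/P'_c$; its dimension vector is
$w_c$. For $x$ non-frozen, every map $G_x\to M_c$ lifts to $P_c$, because
$\Ext^1(G_x,P'_c)=0$. So it factors through a projective, and it lands in
$G_c/P'_c=T_{\Sigma c}$. By \eqref{top},
\[ K_{LR}M_c(x)=K_RM_c(x)=\Hom(G_x,T_{\Sigma c})\cong\cp(x,c). \]
Thus $v(M_c)=v_c$.

It remains to check rigidity. Both $\Ext^1(G_c,G_c)$ and
$\Ext^1(T_c,T_c)\cong\Hom(G_c,T_c)$ are isomorphic to $\cp(c,\Sigma c)=0$. The
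space $\Ext^1(M_c,M_c)$ is a quotient of $\Hom(P'_c,M_c)$, which vanishes
because neither $P_c$ nor $P_{\Sigma c}$ is a summand of $P'_c$.
\end{proof}

\begin{theorem}\label{iso}
The map $\phi$ extends to an isomorphism of algebras
\[ B[L(P_c)^{-1}:c\in C]\xrightarrow{\ \sim\ }A[H_c^{-1}:c\in C] \]
such that
\[
\phi(\xi_c)\doteq L(T_{\Sigma c}),\qquad
\phi\big(L(P'_c)^{-1}L(P_c)\big)\doteq H_c .
\]
It restricts to an isomorphism $\SH_{\gpr\cS}\cong\SH_{\mod\cS}$.
\end{theorem}

\begin{proof}
Let $\Omega\subset B$ be the set of elements $t^{n/2}\chi_P$ with $n\in\Z$ and
$P$ projective. By Proposition \ref{rule} and Lemma \ref{basis}, it is the
monoid generated by $t^{\pm1/2}$ and the $L(P_c)$, and we have $\chi_PA=A\chi_P$
and $\chi_PB=B\chi_P$. If $M$ runs through representatives of the strata, the
modules $P\oplus M$ lie in distinct strata. So multiplication by $\chi_P$ on
either side takes a basis of $A$ to a linearly independent family. Hence
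$\Omega$ is an Ore set of non-zero-divisors in both algebras, and
\[ B[\Omega^{-1}]\subset A[\Omega^{-1}]. \]
This inclusion is an equality: for any $M$, the sequence of Lemma \ref{approx}
gives $\chi_M\doteq\chi_P^{-1}\chi_G\in B[\Omega^{-1}]$.

Next apply Proposition \ref{rule} to the sequences of Lemma \ref{sequences}. All
their terms are rigid, so Lemma \ref{basis} turns the result into
\[
L(P'_c)\,L(T_{\Sigma c})\doteq L(G_c),\qquad L(P'_c)\,H_c\doteq L(P_c).
\]
For $c=\Sigma^\epsilon S_i$ we have
$L(P'_c)\doteq\prod_{j<i}L(P_{\Sigma^\epsilon S_j})^{a_{ij}}$. So the first
identity reads $\xi_c\doteq L(T_{\Sigma c})$. The second shows that $H_c$ becomes
invertible whenever all the $L(P_b)$ do, and is then a Laurent monomial in
them, up to a power of $t^{1/2}$. By induction on $i$, it also shows that
$L(P_c)$ is a product of elements $H_b$, up to such a power. Thus the families
$(H_c)$ and $(L(P_c))$ define the same localization of $A$, and together with
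their inverses they generate the same subalgebra of it. All the assertions
follow.
\end{proof}

\begin{remark}
The relation $\phi(\xi_c)\doteq L(T_{\Sigma c})$ is the precise meaning of the
statement that the generators $E_i,F_i$ correspond. It is also the formula with
which the proof in \cite{SS} ends. In both places the correspondence holds up
to normalizing scalars, and pairs the index $c$ with $\Sigma c$. To have the
same index on both sides, compose with the involution of $A$ induced by the
symmetry $\Sigma$ of $\cR$, which preserves Qin's twist. We have also made two
conventions explicit: the two algebras carry the same twist, and
$\SH_{\gpr\cS}$ contains the inverses of the $L(P_c)$, as in the proof given in
\cite{SS}.
\end{remark}

\begin{remark}
A stratum is \emph{minimal} if $K_{LR}M=K_RM$ for its points $M$. The strata of
$P_c$ and $M_c$ are minimal, and inverting the classes of all minimal strata
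changes neither side of Theorem \ref{iso}. Indeed, if $K_RM$ has only one full
submodule, then $\chi_M\doteq L(M)$ by \eqref{fibre} and the proof of Lemma
\ref{basis}. Take $0\to P\to G\to M\to0$ as in Lemma \ref{approx}. By the proof
of Proposition \ref{rule}, $K_RG$ also has only one full submodule. So the
identity of $G$ factors through a projective, and $G$ is projective. Hence
$L(M)\doteq\chi_P^{-1}\chi_G$ is already invertible.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} M.~Auslander and R.-O.~Buchweitz, \emph{The homological theory of
maximal Cohen--Macaulay approximations}, M\'em. Soc. Math. France \textbf{38}
(1989).

\bibitem{Bridgeland} T.~Bridgeland, \emph{Quantum groups via Hall algebras of
complexes}, Ann. of Math. \textbf{177} (2013).

\bibitem{FLX} J.~Fang, Y.~Lan and J.~Xiao, \emph{Sheaf realization of
Bridgeland's Hall algebra of Dynkin type}, arXiv:2303.04993.

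\bibitem{Gabriel} P.~Gabriel, \emph{Finite representation type is open}, in:
Representations of algebras, Lecture Notes in Math. \textbf{488}, Springer,
1975.

\bibitem{Gorsky} M.~Gorsky, \emph{Semi-derived Hall algebras and tilting
invariance of Bridgeland--Hall algebras}, arXiv:1303.5879.

\bibitem{KS} B.~Keller and S.~Scherotzke, \emph{Graded quiver varieties and
derived categories}, J. Reine Angew. Math. \textbf{713} (2016).

\bibitem{LuPan} M.~Lu and X.~Pan, \emph{Dual canonical bases of quantum groups
and $\imath$quantum groups I: Hall algebras}, arXiv:2504.19073.

\bibitem{LuPeng} M.~Lu and L.~Peng, \emph{Semi-derived Ringel--Hall algebras and
Drinfeld double}, arXiv:1608.03106.

\bibitem{LW1} M.~Lu and W.~Wang, \emph{Hall algebras and quantum symmetric pairs
I: foundations}, arXiv:1901.11446.

\bibitem{LW3} M.~Lu and W.~Wang, \emph{Hall algebras and quantum symmetric pairs
III: quiver varieties}, Adv. Math. \textbf{393} (2021); arXiv:1910.01263.

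\bibitem{Lusztig} G.~Lusztig, \emph{Canonical bases arising from quantized
enveloping algebras}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem{Najera} A.~N\'ajera Ch\'avez, \emph{On Frobenius (completed) orbit
categories}, Algebr. Represent. Theory \textbf{23} (2020).

\bibitem{Nak01} H.~Nakajima, \emph{Quiver varieties and finite dimensional
representations of quantum affine algebras}, J. Amer. Math. Soc. \textbf{14}
(2001).

\bibitem{Nak04} H.~Nakajima, \emph{Quiver varieties and $t$-analogs of
$q$-characters of quantum affine algebras}, Ann. of Math. \textbf{160} (2004).

\bibitem{Qin} F.~Qin, \emph{Quantum groups via cyclic quiver varieties I},
Compos. Math. \textbf{152} (2016); arXiv:1312.1101.

\bibitem{Ringel} C.~M.~Ringel, \emph{Hall algebras and quantum groups}, Invent.
Math. \textbf{101} (1990).

\bibitem{Sch} S.~Scherotzke, \emph{Generalized quiver varieties and triangulated
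categories}, Math. Z. \textbf{292} (2019); arXiv:1405.4729.

\bibitem{SS} S.~Scherotzke and N.~Sibilla, \emph{Quiver varieties and Hall
algebras}, Proc. Lond. Math. Soc. \textbf{112} (2016). Numbering as in
arXiv:1506.03609.

\bibitem{VV} M.~Varagnolo and E.~Vasserot, \emph{Perverse sheaves and quantum
Grothendieck rings}, in: Studies in memory of Issai Schur, Progr. Math.
\textbf{210}, Birkh\"auser, 2003.

\end{thebibliography}
\end{document}
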